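\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,float}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\Kb}{\overline{\mathbb K}}
\newcommand{\Lf}{\mathbb L}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bbeta}{\bm\beta}
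\newcommand{\bgamma}{\bm\gamma}
\newcommand{\bmu}{\bm\mu}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\spr}{\operatorname{sp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tp}{\operatorname{top}}

\title{Shift Equivalence Testing for Sparse Polynomials\\ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f,g\in\K[x_1,\ldots,x_n]$ have $s$ and $t$ terms and degree at most $d$, with exponents written in binary. Bl\"aser, Dutta, Dutta, and Jindal recently showed how to find a vector $\ba$ with $f(\bx+\ba)\equiv g(\bx)$ deterministically in $\poly(n,s,t,\log d)$ arithmetic operations, provided that the characteristic is zero or exceeds $d$. They asked what happens in small characteristic.

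We remove the hypothesis on the characteristic. Over every field, $\poly(n,s,t,\log d)$ operations suffice to describe all shifts by additive equations and to decide whether a shift exists over the algebraic closure. Over every finite field $\F_q$, we find all shifts in $\F_q^n$ using $\poly(n,s,t,\log d,\log q)$ bit operations. The second statement does not extend to all fields unless $\mathsf P=\mathsf{NP}$: deciding whether a shift exists over $\F_p(T)$ is NP-hard, already in degree $p+1$. We also answer their black-box question, by giving a hitting set in characteristic zero for differences of shifted sparse polynomials whose size is polynomial and independent of the degree.
\end{abstract}

\section{Introduction}

In Shift Equivalence Testing (SET) one receives two polynomials $f,g\in\K[x_1,\ldots,x_n]$ and looks for a vector $\ba$ such that
\[
f(\bx+\ba)\equiv g(\bx).
\]
Here $\equiv$ means that all coefficients agree. For an extension field $\Lf$ of $\K$, let $S_{f,g}(\Lf)$ be the set of all such $\ba\in\Lf^n$. It is either empty or a coset of the additive group $S_{f,f}(\Lf)$.

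Grigoriev~\cite{Gri97} studied SET for densely represented polynomials. His algorithm is deterministic in characteristic zero. In positive characteristic he gave a randomized algorithm over $\F_p$ for individual degrees below $p$, and a quantum algorithm in characteristic two. Dvir, Oliveira, and Shpilka~\cite{DOS14} reduced SET for circuits of degree $d$ to polynomial identity testing (PIT), with overhead polynomial in $d$. Their reduction assumes that the characteristic is zero or larger than $d$.

Bl\"aser, Dutta, Dutta, and Jindal~\cite{BDDJ26} treated \emph{Sparse SET}. Here $f$ and $g$ are lists of $s$ and $t$ nonzero terms with binary exponents, so the degree bound $d$ may be exponential in the input length. They gave a deterministic algorithm with $\poly(n,s,t,\log d)$ arithmetic operations, and with polynomial bit complexity over $\Q$. It needs the same assumption on the characteristic. For sparse inputs this assumption is severe. Over $\F_2$, for example, it admits only linear polynomials.

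The assumption is more than a matter of factorials in Taylor's formula. Three facts on which \cite{BDDJ26} relies are false in characteristic $p\le d$. First, shifts need not form an affine subspace: the stabilizer of $x^p-x$ is $\F_p$. Second, a shift over $\Kb$ need not yield one over $\K$: the polynomials $x^p-x$ and $x^p-x+1$ are equivalent over $\F_{p^p}$ but not over $\F_p$. Third, a shifted variable can have a huge exponent, as in $(x+1)^{p^j}=x^{p^j}+1$. The following question is left open in~\cite{BDDJ26}.

\begin{problem}\label{prob}
Does Sparse SET have a deterministic polynomial-time algorithm in small characteristic?
\end{problem}

We show that the answer is yes over all finite fields, and yes in the arithmetic model over all algebraically closed fields. Over $\F_p(T)$ the answer is no unless $\mathsf P=\mathsf{NP}$.

\subsection{Our results}

In characteristic $p>0$, an \emph{additive polynomial} has the form $A(\bz)=\sum_{i,j}c_{ij}z_i^{p^j}$. In characteristic zero the term means a linear form. An \emph{additive system} is a list of equations $A_e(\bz)=r_e$ with $A_e$ additive and $r_e\in\K$.

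\begin{theorem}[Main theorem]\label{thm:main}
Let $\K$ be any field. Let $f,g\in\K[x_1,\ldots,x_n]$ be given in sparse representation, with $s$ and $t$ terms and degree at most $d$.
\begin{enumerate}[label=(\roman*)]
\item A deterministic algorithm using $\poly(n,s,t,\log d)$ arithmetic operations in $\K$ computes an additive system whose solution set in every extension field $\Lf$ is $S_{f,g}(\Lf)$. It also decides whether $S_{f,g}(\Kb)$ is nonempty.
\item If $\K=\F_q$ has characteristic $p$, a deterministic algorithm using $\poly(n,s,t,\log d,\log q)$ bit operations decides whether $S_{f,g}(\F_q)$ is nonempty. If so, it outputs a shift and an $\F_p$-basis of $S_{f,f}(\F_q)$.
\end{enumerate}
\end{theorem}

The theorem is proved in Section~\ref{sec:alg}. The running times are uniform in $p$, so they also cover exponentially large primes $p\le d$. Conversely, every additive system is an instance of Sparse SET (Observation~\ref{obs:encode}).

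The first ingredient is a version of the sparsity bound of~\cite{BDDJ26} that holds in all characteristics. For $e\in\N$, let $\nu(e)$ be the number of terms of $(x+1)^e$ over $\K$. In characteristic zero $\nu(e)=e+1$. In characteristic $p$ we have $\nu(e)=\prod_j(e_j+1)$, where the $e_j$ are the base-$p$ digits of $e$.

\begin{theorem}[Structural sparsity bound]\label{thm:struct}
Over any field, suppose that $f(\bx+\ba)\equiv g(\bx)$, where $f$ and $g$ have $s$ and $t$ terms. Then every monomial $\bx^{\bgamma}$ of $f$ satisfies
$\prod_{i:\,a_i\neq0}\nu(\gamma_i)\le st$.
\end{theorem}

Over a finite field a shift may require an extension. For small $p$, a small extension is always enough.

\begin{theorem}[Small witness]\label{thm:witness}
Let $\K=\F_q$ have characteristic $p$. If $S_{f,g}(\Kb)\ne\emptyset$, then $S_{f,g}(\F_{q^e})\neq\emptyset$ for some power $e$ of $p$ with $e=O(pn\log(2dst))$. Such a shift can be found deterministically in $\poly(n,s,t,\log d,\log q,p)$ bit operations.
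\end{theorem}

The pair $x^p-x$, $x^p-x+1$ shows that the factor $p$ is necessary. The proof is in Appendix~\ref{app}.

One would like to decide whether $S_{f,g}(\K)$ is nonempty for every field $\K$. In the arithmetic model this is impossible. Take $\K=\F_p(T)$, $f=x^p-x$ and $g=f+c$. A bounded number of arithmetic operations and zero tests accepts a finite or cofinite set of values $c$, and $\{a^p-a:a\in\K\}$ is neither. Our next theorem shows that access to the bits of the coefficients does not help.

\begin{theorem}[Hardness over function fields]\label{thm:hard}
Fix a prime $p$. It is NP-hard to decide whether $S_{f,g}(\F_p(T))\neq\emptyset$, even when $f$ and $g$ have total degree at most $p+1$ and their coefficients are densely written elements of $\F_p[T]$.
\end{theorem}

Thus SET is NP-hard for cubics over $\F_2(T)$, while over $\Q$ it is in $\mathsf P$ for sparse polynomials of any degree. The proof is in Section~\ref{sec:hard}.

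\paragraph{Black-box access.}
The other open problem in~\cite{BDDJ26} asks for an identity test of complexity $\poly(n,s,t,\log d)$ when one can only evaluate the combined expression $f(\bx+\ba)-g(\bx+\bb)$. We solve it in characteristic zero, for any fixed number of summands.

\begin{theorem}[Hitting set]\label{thm:hit}
Let $\K$ have characteristic zero, let $q_1,\ldots,q_n$ be the first $n$ primes, and put $S=k\,((n+1)s)^{2^{k-1}}$. Suppose that
$h=\sum_{j=1}^k f_j(\bx+\ba_j)$
is nonzero, where $\ba_j\in\K^n$ and each $f_j\in\K[\bx]$ has at most $s$ terms. Then $h$ is nonzero at some point of
\[
\bigl\{(\lambda q_1^e,\ldots,\lambda q_n^e):\ \lambda,e\in\N,\ \ e<S,\ \ \lambda<8nk^5s^4\bigr\}.
\]
\end{theorem}

For $k=2$ these are $O(n^3s^6)$ integer points of polynomial bit-size. They depend neither on the degree nor on the size of the coefficients and shifts. The proof is in Section~\ref{sec:hit}.

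\subsection{Proof Overview}

\paragraph{Replacing the homogeneous descent.}
The algorithms of \cite{DOS14,BDDJ26} go down through the homogeneous components while keeping one candidate shift. In characteristic $p$ there may be no candidate over $\K$, and first derivatives no longer control higher ones. We therefore keep equations rather than points, and we introduce the variables one at a time. At stage $k$ we view $f$ and $g$ as polynomials in $x_{k+1},\ldots,x_n$. We then describe all shifts of $x_1,\ldots,x_k$ that carry the span of the coefficients of $f$ to the corresponding span for $g$.

\paragraph{Keeping the dimension polynomial.}
Theorem~\ref{thm:struct} controls the support of a single shift, but equations must cover all shifts together. A coset of a finite group need not have an element of maximal support. However, a random element is nonzero in each coordinate that is ever nonzero with probability at least $1/2$. This gives the bound $(st)^2$ for the union of the supports. We compute this union at stage $k-1$. One more variable costs a factor of at most $st$, so stage $k$ takes place in a commutative algebra of differential operators of dimension at most $s(st)^3$.

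\paragraph{Making the equations additive.}
In this algebra the unipotent elements form a group of exponent $p$. Products of truncated exponentials give it coordinates in which multiplication becomes addition. With a suitable basis, the stabilizer of a subspace is a coordinate subspace, and the coordinates of a shift operator are additive polynomials in the shift.

\paragraph{Hardness.}
Additive equations over $\F_p(T)$ can force a rational function to be a logarithmic derivative, without restricting where its poles are. Each pole contributes a matrix of rank at most one over $\F_p$. Further additive equations confine these matrices to a prescribed linear space, and the residue theorem forces one of them to be nonzero. Such a matrix solves a system of quadratic equations over $\F_p$.

\paragraph{The hitting set.}
A sum of a fixed number of shifted sparse polynomials can be dense, but its top homogeneous component is sparse. This yields a line on which the sum does not vanish. An $\ell$-adic Wronskian argument then finds a small integer point on that line where it is nonzero.

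\subsection{Related work}

\paragraph{Sparse SET.}
The closest work is~\cite{BDDJ26}. Our proof of Theorem~\ref{thm:struct} follows their idea of isolating one shifted monomial by Euler operators indexed by a cone-closed set, a notion from~\cite{FGS18}. We use Hasse derivatives and the digitwise order instead. They also use a logarithm of a unipotent operator, to bound heights over $\Q$. The coefficient spaces of Section~\ref{sec:alg} are familiar from white-box PIT for branching programs~\cite{RS05}.

\paragraph{Unipotent groups and additive polynomials.}
Additive polynomials go back to Ore~\cite{Ore33}. It is classical that connected commutative unipotent groups of exponent $p$ are vector groups~\cite[Ch.~VII]{Ser88}, and Proposition~\ref{prop:linearize} uses an effective instance of this fact. Luks~\cite{Luk92} solves stabilizer problems for explicitly given nilpotent matrix groups over finite fields. In our setting the natural representation has exponential dimension.

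Chompitaki, Kamarianakis, and Pheidas~\cite{CKP21} study the decidability of addition and Frobenius in subrings of $\F_p(T)$ with restricted denominators. Our reduction depends on denominators being unrestricted. Its tools come from the description of $p$-torsion Brauer classes by the Cartier operator~\cite[Ch.~9]{GS06}, and from the classical use of Dirichlet's theorem to prescribe local symbols~\cite[Ch.~III]{Ser73}. We are not aware of an earlier hardness result for additive systems over $\F_p(T)$.

\paragraph{Hitting sets.}
Sums of shifted sparse polynomials are any-order read-once oblivious branching programs. The known hitting sets for that class are superpolynomial and grow polynomially with the degree~\cite{GKS17,GG20}; see~\cite{KST26} for a recent account. The polynomial-size sets of~\cite{BLM26} need a small space of partial derivatives, which even $x_1\cdots x_n$ lacks. Koiran~\cite{Koi09} gave hitting sets for a related class of univariate lacunary polynomials. Lemma~\ref{lem:uni} is an $\ell$-adic counterpart of the Wronskian bounds on real zeros in~\cite{VP75,KPT15}, and its coefficient estimate is of the type introduced by Dwork and Robba~\cite{DR80}.

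\section{Preliminaries}

\paragraph{Notation.}
\begin{enumerate}
\item \textbf{Supports.} For a vector $\ba$, put $\supp(\ba)=\{i:a_i\ne0\}$. For a polynomial $f$, let $\Mon(f)$ be the set of exponent vectors of its terms, and let $\spr(f)=|\Mon(f)|$. We assume $f,g\neq0$ and $d\ge1$.

\item \textbf{The binomial order.} Put $\binom{\bgamma}{\bu}=\prod_i\binom{\gamma_i}{u_i}$, and write $\bu\preceq\bgamma$ if this number is nonzero in $\K$. In characteristic zero, $\preceq$ compares coordinates. In characteristic $p$ it compares all base-$p$ digits, by Lucas's theorem. It is a partial order, and $\bu\preceq\bgamma$ implies $\bgamma-\bu\preceq\bgamma$. A subset of $\N^n$ is \emph{closed} if it is downward closed for $\preceq$. For $I\subseteq[n]$ let
\[
\nu_I(\bgamma)=\prod_{i\in I}\nu(\gamma_i)=\#\{\bu\preceq\bgamma:\supp(\bu)\subseteq I\}.
\]
Then $(\bx+\ba)^{\bgamma}$ has exactly $\nu_{\supp(\ba)}(\bgamma)$ terms.

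\item \textbf{Derivatives and shifts.} The Hasse derivatives are given by $\partial^{(\bu)}\bx^{\bgamma}=\binom{\bgamma}{\bu}\bx^{\bgamma-\bu}$. They commute with shifts and satisfy $\partial^{(\bu)}\partial^{(\bv)}=\binom{\bu+\bv}{\bu}\partial^{(\bu+\bv)}$. The operator $\sigma_{\ba}:f\mapsto f(\bx+\ba)$ equals $\sum_{\bu}\ba^{\bu}\partial^{(\bu)}$.

\item \textbf{Model.} The characteristic is known to the algorithm, and zero tests count as arithmetic operations. A finite field is given by an irreducible polynomial over its prime field. When a subspace defined over $\K$ is used over an extension field, scalars are extended tacitly.
\end{enumerate}

\subsection{Additive systems}

The following elimination lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:additive}
Let $\K$ have characteristic $p>0$. Consider an additive system with $m$ equations, $n$ unknowns and degree at most $p^D$. Using $\poly(m,n,D,\log p)$ arithmetic operations, one can decide whether it has a solution in $\Kb^n$ and compute the union of the supports of all such solutions.
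\end{lemma}

\begin{observation}\label{obs:encode}
Given an additive system $A_e(\bz)=r_e$, put $f=\sum_e w_eA_e(\bx)$ and $g=f+\sum_e r_ew_e$, with new variables $w_e$. Then $S_{f,g}(\Lf)\neq\emptyset$ if and only if the system is solvable over $\Lf$.
\end{observation}

\begin{proof}
The coefficient of $w_e$ in $f(\bx+\ba,\bw+\bb)$ is $A_e(\bx)+A_e(\ba)$. So if $(\ba,\bb)$ is a shift, then $\ba$ solves the system. If $\ba$ solves the system, then $(\ba,\mathbf 0)$ is a shift.
\end{proof}

\section{Structural Sparsity Bounds}

We use the operators $E_{\ba,\bv}=(\bx+\ba)^{\bv}\partial^{(\bv)}$. They act on shifted and on ordinary monomials by
\begin{align}
E_{\ba,\bv}(\bx+\ba)^{\bgamma}&=\binom{\bgamma}{\bv}(\bx+\ba)^{\bgamma},\label{eq:diag}\\
E_{\ba,\bv}\,\bx^{\bbeta}&=\binom{\bbeta}{\bv}\sum_{\bu\preceq\bv}\binom{\bv}{\bu}\ba^{\bu}\,\bx^{\bbeta-\bu}.\label{eq:drop}
\end{align}

\subsection{Closed interpolation sets}

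\begin{lemma}\label{lem:closed}
To every finite $A\subseteq\N^n$ one can assign a closed set $\Gamma(A)$ of size $|A|$ such that the matrix $\bigl(\binom{\bgamma}{\bv}\bigr)_{\bgamma\in A,\,\bv\in\Gamma(A)}$ is invertible over $\K$. Moreover, $A\subseteq A'$ implies $\Gamma(A)\subseteq\Gamma(A')$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the polynomials $(\bx+\mathbf 1)^{\bgamma}$ with $\bgamma\in A$. It has dimension $|A|$. Fix a monomial order, and let $\Gamma(A)$ be the set of exponents of the least monomials of nonzero elements of $U$. This set grows with $A$ and has size $\dim U$. Reading off the coefficients indexed by $\Gamma(A)$ is injective on $U$, so the matrix is invertible.

Suppose that $h\in U$ has least monomial $\bx^{\bv}$, and let $\bu\preceq\bv$. Since $\binom{\bv}{\bv-\bu}\ne0$, the least monomial of $\partial^{(\bv-\bu)}h$ is $\bx^{\bu}$. Multiplying by $(\bx+\mathbf 1)^{\bv-\bu}$ does not change the least monomial. The product is $E_{\mathbf 1,\bv-\bu}h$, which lies in $U$ by~\eqref{eq:diag}. Hence $\bu\in\Gamma(A)$.
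\end{proof}

\subsection{One shift}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Let $A=\Mon(f)$, and let $c\neq0$ be the coefficient of $\bx^{\bgamma}$ in $f$. By Lemma~\ref{lem:closed} there are scalars $r_{\bv}$, $\bv\in\Gamma(A)$, such that the function $\bgamma'\mapsto\sum_{\bv}r_{\bv}\binom{\bgamma'}{\bv}$ is $1$ at $\bgamma$ and $0$ on the rest of $A$. Since $g=f(\bx+\ba)$, equation~\eqref{eq:diag} gives
\[
\sum_{\bv\in\Gamma(A)}r_{\bv}E_{\ba,\bv}\,g=c\,(\bx+\ba)^{\bgamma}.
\]
Because $\Gamma(A)$ is closed, \eqref{eq:drop} shows that every exponent on the left lies in $\Mon(g)-\Gamma(A)$. This set has at most $st$ elements. The right side has $\nu_{\supp(\ba)}(\bgamma)$ terms.
\end{proof}

\begin{remark}
The bound is attained over every field. Take $f=\prod_{i\le k}(x_i-1)\prod_{i>k}x_i$ and $\ba=\mathbf 1$. Then $s=2^k$ and $t=2^{n-k}$, and the monomial $x_1\cdots x_n$ gives $2^n=st$.
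\end{remark}

\subsection{All shifts together}

\begin{lemma}\label{lem:union}
Let $\K$ have characteristic $p>0$. Let $C\subseteq\Kb^k$ be a coset of an additive subgroup, and let $I=\bigcup_{\ba\in C}\supp(\ba)$. If $\nu_{\supp(\ba)}(\bgamma)\le B$ for all $\ba\in C$, then $\nu_I(\bgamma)\le B^{2}$.
\end{lemma}

\begin{proof}
We may assume $I\neq\emptyset$. For each $i\in I$ choose a point of $C$ whose $i$th coordinate is nonzero. The $\F_p$-affine span $C'$ of these points is a finite subset of $C$. On $C'$ the $i$th coordinate is a nonzero $\F_p$-affine map, so it vanishes on at most a $1/p$ fraction of $C'$. For a uniformly random $\ba\in C'$ we get
\[
\log B\ \ge\ \mathbb E\bigl[\log\nu_{\supp(\ba)}(\bgamma)\bigr]
=\sum_{i\in I}\Pr[a_i\ne0]\log\nu(\gamma_i)\ \ge\ \tfrac12\log\nu_I(\bgamma).\qedhere
\]
\end{proof}

\section{Main Algorithm and Proof of Correctness}\label{sec:alg}

Until the final proof of this section, $\K$ has characteristic $p>0$.

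\subsection{Coefficient spaces}

For $0\le k\le n$, regard $f$ as a polynomial in $x_{k+1},\ldots,x_n$. Let $W_k(f)\subseteq\K[x_1,\ldots,x_k]$ be the span of its coefficients. These coefficients have $s$ terms in total. Define
\[
C_k=\{\ba\in\Kb^k:\sigma_{\ba}W_k(f)=W_k(g)\},\qquad I_k=\bigcup_{\ba\in C_k}\supp(\ba).
\]
Since $W_0(f)=W_0(g)=\K$, the set $C_0$ is a single point and $I_0=\emptyset$. Leading terms refer to a fixed monomial order. A shift does not change them.

\begin{lemma}\label{lem:spaces}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If $k\ge1$ and $\ba\in C_k$, then $(a_1,\ldots,a_{k-1})\in C_{k-1}$.
\item For $\ba\in C_k$ and $\bgamma\in\Mon(f)$, we have $\nu_{\supp(\ba)}(\bgamma)\le st$ and $\nu_{I_k}(\bgamma)\le(st)^2$.
\item If $f$ and $g$ have the same leading term, then $C_n=S_{f,g}(\Kb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a space $W$ of polynomials in $x_1,\ldots,x_k$, let $W^{\downarrow}$ be the span of the $x_k$-coefficients of its elements. Then $W_k(f)^{\downarrow}=W_{k-1}(f)$, and likewise for $g$. Put $\ba'=(a_1,\ldots,a_{k-1})$. If $w=\sum_e w_ex_k^e$, every $x_k$-coefficient of $\sigma_{\ba}w$ is a linear combination of the $\sigma_{\ba'}w_e$. Hence $(\sigma_{\ba}W)^{\downarrow}\subseteq\sigma_{\ba'}(W^{\downarrow})$. The same inclusion for $-\ba$ and $\sigma_{\ba}W$ gives equality, which proves (i).

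(ii) Some coefficient $w\in W_k(f)$ contains the monomial $x_1^{\gamma_1}\cdots x_k^{\gamma_k}$. It has at most $s$ terms, and $\sigma_{\ba}w\in W_k(g)$ has at most $t$ terms. Theorem~\ref{thm:struct} over $\Kb$ gives the first bound. The set $C_k$ is a coset of the stabilizer of $W_k(f)$, so Lemma~\ref{lem:union} gives the second.

(iii) The space $W_n(f)$ is spanned by $f$. So $\ba\in C_n$ means $\sigma_{\ba}f=cg$ for some $c\ne0$, and comparing leading terms gives $c=1$.
\end{proof}

\subsection{Computing additive equations}

\begin{proposition}\label{prop:linearize}
Let $W,W'\subseteq\K[x_1,\ldots,x_k]$ be nonzero spaces, given by sparse spanning polynomials of degree at most $d$. Let $J\subseteq[k]$, and put
\[
\Omega=\{\bu:\ \supp(\bu)\subseteq J,\ \ \bu\preceq\bgamma\text{ for some monomial $\bx^{\bgamma}$ occurring in $W$}\}.
\]
One can compute an additive system of degree at most $d|\Omega|$ whose solution set over $\Kb$ is
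\[
\{\ba\in\Kb^k:\ \supp(\ba)\subseteq J,\ \ \sigma_{\ba}W=W'\}.
\]
The number of operations is polynomial in $k$, $|\Omega|$, $\log d$, $\log p$ and the number of input terms.
\end{proposition}

\begin{proof}
\emph{Step 1: a small algebra.}
Let $\mathcal D$ be the commutative algebra spanned by the $\partial^{(\bu)}$ with $\supp(\bu)\subseteq J$. Since $\Omega$ is closed, the product rule for Hasse derivatives shows that those with $\bu\notin\Omega$ span an ideal. This ideal annihilates $W$, and therefore also $\mathcal DW$. The quotient algebra $R$ thus acts on $\mathcal DW$. It has the basis $\{\partial^{(\bu)}:\bu\in\Omega\}$ and an explicit multiplication table. Let $\mm$ be the ideal spanned by the basis elements with $\bu\ne\mathbf 0$, and let $M=\dim\mm=|\Omega|-1$.

For $i\in J$ and $0\le j\le\log_pd$, let $\xi_{ij}\in\mm$ be the Hasse derivative of order $p^j$ in $x_i$. Lucas's theorem gives
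\[
\xi_{ij}^p=0,\qquad \partial^{(\bu)}=\prod_{i,j}\frac{\xi_{ij}^{u_{ij}}}{u_{ij}!}\quad(\bu\in\Omega),
\]
where $u_{ij}$ is the $j$th base-$p$ digit of $u_i$. So the $\xi_{ij}$ generate $\mm$. It follows that $\mm$ is nilpotent, that $\mm^{M+1}=0$, and that $y^p=0$ for all $y\in\mm$. Put $E(y)=\sum_{r<p}y^r/r!$. For $y\in\mm$ and commuting scalars $z,z'$, the relation $y^p=0$ gives
\begin{equation}\label{eq:exp}
E(zy)E(z'y)=E((z+z')y).
\end{equation}
If $\supp(\ba)\subseteq J$, then $\sigma_{\ba}$ acts on $\mathcal DW$ as the element
\begin{equation}\label{eq:shiftop}
Y_{\ba}=\sum_{\bu\in\Omega}\ba^{\bu}\partial^{(\bu)}=\prod_{i,j}E\bigl(a_i^{p^j}\xi_{ij}\bigr)\in1+\mm\otimes\Kb.
\end{equation}

\emph{Step 2: a coset condition.}
The condition $YW\subseteq W'$ is linear in $Y\in R$. If $\dim W\ne\dim W'$, or if no $Y\in1+\mm$ satisfies this condition, output the system $0=1$. This is correct because solvability of a linear system is the same over $\K$ and over $\Kb$. Otherwise compute such an element $Y_*$. It is invertible, so $Y_*W=W'$.

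Next compute $\nn=\{y\in\mm:yW\subseteq W\}$. This is a subspace closed under multiplication. For $\supp(\ba)\subseteq J$ we have
\begin{equation}\label{eq:coset}
\sigma_{\ba}W=W'\iff Y_*^{-1}Y_{\ba}\in1+\nn\otimes\Kb.
\end{equation}

\emph{Step 3: coordinates on $1+\mm$.}
For each $r\ge1$, choose a basis of $\nn\cap\mm^r$ modulo $\nn\cap\mm^{r+1}$, and extend it to a basis of $\mm^r$ modulo $\mm^{r+1}$. Give these elements weight $r$. List them all by increasing weight as $e_1,\ldots,e_M$. They form a basis of $\mm$, and $\nn$ is spanned by $\{e_l:l\in N\}$ for some $N\subseteq[M]$. The spaces $F_l=\langle e_l,\ldots,e_M\rangle$ satisfy $\mm F_l\subseteq F_{l+1}$, where $F_{M+1}=0$.

For any commutative $\K$-algebra $B$, define
\[
\Phi:B^M\to1+\mm\otimes B,\qquad \Phi(z_1,\ldots,z_M)=\prod_{l=1}^ME(z_le_l).
\]
By~\eqref{eq:exp}, this is a group homomorphism. It is injective, because if $z_l$ is the first nonzero coordinate of $\bz$, then $z_l$ is the coefficient of $e_l$ in $\Phi(\bz)$. To invert it on a given $Y$, put $Y_1=Y$ and, for $l=1,\ldots,M$,
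\begin{equation}\label{eq:peel}
z_l=\text{the coefficient of $e_l$ in }Y_l,\qquad Y_{l+1}=Y_l\,E(-z_le_l).
\end{equation}
By induction $Y_l\in1+F_l\otimes B$. Hence $Y_{M+1}=1$ and $Y=\Phi(\bz)$. So $\Phi$ is an isomorphism, and we write $\Phi^{-1}=(\lambda_1,\ldots,\lambda_M)$. We claim that
\begin{equation}\label{eq:coord}
Y\in1+\nn\otimes B\iff\lambda_l(Y)=0\text{ for all }l\notin N.
\end{equation}
The right side implies the left because $\nn$ is closed under multiplication. Conversely, suppose that $Y_l\in1+\nn\otimes B$. Then $z_l=0$ unless $l\in N$, and so $Y_{l+1}\in1+\nn\otimes B$. Induction on $l$ proves the claim.

\emph{Step 4: the equations.}
Take $B=\K[z]$ and put $A_{ijl}(z)=\lambda_l(E(z\xi_{ij}))$. Equation~\eqref{eq:exp} over $\K[z,z']$ gives $A_{ijl}(z+z')=A_{ijl}(z)+A_{ijl}(z')$. So $A_{ijl}$ is an additive polynomial.

To bound its degree, note that $E(z\xi_{ij})$ lies in the subring $\mathcal R=R+z\mm+z^2\mm^2+\cdots+z^M\mm^M$ of $R[z]$. If $Y_l\in\mathcal R$, then the degree of $z_l$ is at most the weight of $e_l$. Hence $z_le_l\in\mathcal R$ and $Y_{l+1}\in\mathcal R$. Thus every polynomial in the computation~\eqref{eq:peel} has degree at most $M$.

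By \eqref{eq:shiftop}, \eqref{eq:coset} and \eqref{eq:coord}, the required system is
\[
a_i=0\quad(i\notin J),\qquad\quad
\sum_{i,j}A_{ijl}\bigl(a_i^{p^j}\bigr)=\lambda_l(Y_*)\quad(l\notin N).
\]
Its degree is at most $d|\Omega|$. We have used only linear algebra of polynomial size and polynomially many products in $\mathcal R$. Since $\mm^{M+1}=0$, each evaluation of $E$ involves at most $M+1$ terms, however large $p$ is.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{Sparse SET in characteristic $p>0$}\label{alg}
\begin{algorithmic}[1]
\Require Nonzero sparse $f,g\in\K[x_1,\ldots,x_n]$ with $s$ and $t$ terms.
\Ensure An additive system defining $S_{f,g}(\Kb)$, or \textsc{FAIL} if this set is empty.
\State If $f$ and $g$ have different leading terms, return \textsc{FAIL}.
\State $I\gets\emptyset$.
\For{$k=1,\ldots,n$}
\State $J\gets I\cup\{k\}$ if $\nu(\gamma_k)\le st$ for all $\bgamma\in\Mon(f)$, and $J\gets I$ otherwise.
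\State Compute a system $\mathcal L_k$ by Proposition~\ref{prop:linearize}, applied to $W_k(f)$, $W_k(g)$ and $J$.
\State If $\mathcal L_k$ has no solution over $\Kb$, return \textsc{FAIL}.
\State $I\gets$ the union of the supports of the solutions of $\mathcal L_k$ (Lemma~\ref{lem:additive}).
\EndFor
\State \Return $\mathcal L_n$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
Algorithm~\ref{alg} is correct and uses $\poly(n,s,t,\log d,\log p)$ arithmetic operations. The system it returns has degree at most $ds(st)^3$.
\end{proposition}

\begin{proof}
We show by induction that at the start of round $k$ we have $C_{k-1}\ne\emptyset$ and $I=I_{k-1}$. This holds for $k=1$.

Let $\ba\in C_k$. By Lemma~\ref{lem:spaces}(i), $\supp(\ba)\subseteq I_{k-1}\cup\{k\}$. If $a_k\ne0$, then Lemma~\ref{lem:spaces}(ii) shows that the test in line~4 succeeds. So $\supp(\ba)\subseteq J$ in all cases, and the solution set of $\mathcal L_k$ is exactly $C_k$.

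If $C_k$ is empty, then so is $C_n$ by Lemma~\ref{lem:spaces}(i), and \textsc{FAIL} is the right answer. Otherwise line~7 computes $I_k$, which continues the induction. At the end, $\mathcal L_n$ defines $C_n=S_{f,g}(\Kb)$.

In round $k$, Lemma~\ref{lem:spaces}(ii) for $C_{k-1}$ and the test in line~4 give $\nu_J(\bgamma)\le(st)^2\cdot st$ for every $\bgamma\in\Mon(f)$. Hence $|\Omega|\le s(st)^3$. This holds whether or not $f$ and $g$ are shift equivalent. Proposition~\ref{prop:linearize} and Lemma~\ref{lem:additive} now give the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) If $0<p\le d$, then $\log p\le\log d$. Run Algorithm~\ref{alg}, and read \textsc{FAIL} as the system $0=1$.

If the characteristic is zero or larger than $d$, run the algorithm of~\cite[Main theorem]{BDDJ26} over $\Kb$. It computes inside $\K$, and within the stated bound it finds a shift $\ba\in\K^n$ or reports that none exists. By~\cite{DOS14}, all shifts are then the solutions of the linear system $\sum_i(z_i-a_i)\,\partial f/\partial x_i\equiv0$.

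In either case, our system has the same zeros over $\Kb$ as the coefficients of $f(\bx+\bz)-g(\bx)$ with respect to $\bx$. By the Nullstellensatz, the two ideals in $\K[\bz]$ have the same radical. They therefore have the same zeros in every extension field.

(ii) Run Algorithm~\ref{alg}. Each operation in $\F_q$ costs $\poly(\log q)$ bit operations, and $\log p\le\log q$. An additive polynomial induces an $\F_p$-linear map on $\F_q^n$, whose matrix is found by evaluating it on an $\F_p$-basis. Gaussian elimination over $\F_p$ then gives a solution, if there is one, and a basis of the kernel. The kernel is $S_{f,f}(\F_q)$.
\end{proof}

\section{Hardness over Rational Function Fields}\label{sec:hard}

Let $\K=\F_p(T)$ with $p$ fixed. A \emph{prime} is a monic irreducible polynomial in $\F_p[T]$.

\subsection{The Cartier operator}

Every $u\in\K$ can be written uniquely as $u=\sum_{j=0}^{p-1}T^ju_j^p$ with $u_j\in\K$. The Cartier operator is the additive map $\mathcal C(u)=u_{p-1}$. For a prime $\pi$, let
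\[
\iota_\pi(u)=\sum_{\alpha:\ \pi(\alpha)=0}\Res_\alpha(u)\in\F_p,
\]
where $\Res_\alpha(u)$ is the coefficient of $(T-\alpha)^{-1}$ in the expansion of $u$ at $\alpha$. The next lemma is classical. Appendix~\ref{app} contains a short proof.

\begin{lemma}\label{lem:cartier}
Let $u\in\K$.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal Cu=u$ if and only if $u$ is a finite sum $\sum_\pi\rho_\pi\,\pi'/\pi$ with $\rho_\pi\in\F_p$.
\item $u=v-\mathcal Cv$ for some $v\in\K$ if and only if $\iota_\pi(u)=0$ for all primes $\pi$.
\item If $u$ vanishes at infinity to order at least two, then $\sum_\pi\iota_\pi(u)=0$.
\end{enumerate}
\end{lemma}

We also use Dirichlet's theorem for $\F_p[T]$: every invertible residue class modulo a nonconstant polynomial contains a prime~\cite[Ch.~4]{Ros02}.

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from solvability of quadratic equations in $z_1,\ldots,z_m$ over $\F_p$. This problem is NP-hard, since it can express $z_i^2=z_i$ and NAND gates.

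Put $z_0=1$. Each equation becomes a linear condition on the matrix $\bz\bz^{\mathsf T}$, whose indices run from $0$ to $m$. Let $\mathcal M$ be the set of these linear functionals $M(Z)=\sum_{l,i}M_{li}Z_{li}$, together with all functionals $Z_{li}-Z_{il}$. Let $\mathcal Z$ be their common kernel. A symmetric matrix of rank one with $Z_{00}=1$ equals $\bz\bz^{\mathsf T}$, where $\bz$ is its column $0$. Hence the quadratic system is solvable if and only if $\mathcal Z$ contains a matrix of rank one with $Z_{00}\neq0$.

\paragraph{The additive system.}
By exhaustive search, find distinct primes $\pi_0,\ldots,\pi_m$ of degree $O(\log m)$ with $\deg\pi_l\equiv1\pmod p$. Then $\iota_{\pi_l}(\pi_l'/\pi_l)=1$. Let $P=\prod_l\pi_l$, choose $N\in\{\deg P,\deg P+1\}$ not divisible by $p$, and put
\[
h_l=P/\pi_l^{N+1}.
\]
The function $h_l$ has poles only at the roots of $\pi_l$. It vanishes at infinity and at the roots of the other $\pi_{l'}$. Consider the following conditions on $y_{li},u_i,v_M\in\K$:
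\begin{align}
&y_{li}^p=y_{li},\qquad y_{00}=1,\qquad \mathcal Cu_i=u_i &&(0\le l,i\le m),\label{eq:sys1}\\
&\sum_{l,i}M_{li}\Bigl(h_lu_i-y_{li}\frac{\pi_l'}{\pi_l}\Bigr)=v_M-\mathcal Cv_M&&(M\in\mathcal M).\label{eq:sys2}
\end{align}
Replace each $u_i$ by $\sum_{j<p}T^ju_{ij}^p$ and $\mathcal Cu_i$ by $u_{i,p-1}$, with new unknowns $u_{ij}$. Do the same for each $v_M$, and clear denominators. The result is an additive system of degree $p$, of polynomial size, with coefficients in $\F_p[T]$. Observation~\ref{obs:encode} turns it into an SET instance of degree $p+1$. It remains to show that \eqref{eq:sys1}--\eqref{eq:sys2} is solvable if and only if the quadratic system is.

Suppose that \eqref{eq:sys1} holds. Then $Y=(y_{li})$ is a matrix over $\F_p$. Let $Y_l$ be the matrix that agrees with $Y$ in row $l$ and is zero elsewhere. For each prime $\pi$ define
\[
X_\pi=\bigl(\iota_\pi(h_lu_i)\bigr)_{l,i}.
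\]
Only finitely many of these matrices are nonzero. By Lemma~\ref{lem:cartier}(i), $u_i=\sum_\pi\rho_{i,\pi}\,\pi'/\pi$ with $\rho_{i,\pi}\in\F_p$. So $u_i$ has only simple poles and vanishes at infinity. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $\pi\nmid P$, the $(l,i)$ entry of $X_\pi$ is $\bigl(\sum_{\pi(\alpha)=0}h_l(\alpha)\bigr)\rho_{i,\pi}$. Hence $X_\pi$ has rank at most one.
\item The matrix $X_{\pi_l}$ is zero outside row $l$, because $h_{l'}u_i$ is regular at the roots of $\pi_l$ when $l'\ne l$.
\item $\sum_\pi X_\pi=0$, by Lemma~\ref{lem:cartier}(iii).
\end{enumerate}
By Lemma~\ref{lem:cartier}(ii), elements $v_M$ satisfying~\eqref{eq:sys2} exist if and only if
\begin{equation}\label{eq:local}
X_{\pi_l}-Y_l\in\mathcal Z\quad\text{for all }l,\qquad X_\pi\in\mathcal Z\quad\text{for all }\pi\nmid P.
\end{equation}

\paragraph{Soundness.}
Suppose that the additive system is solvable. By (a) and (b), all matrices in~\eqref{eq:local} have rank at most one. By (c), their sum is $-Y$. Since $y_{00}=1$, one of them has a nonzero $(0,0)$ entry. So the quadratic system is solvable.

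\paragraph{Completeness.}
Suppose that $Y=\bz\bz^{\mathsf T}\in\mathcal Z$ with $z_0=1$. Since $NP/\pi_l$ is invertible modulo $\pi_l$, there is $c_l\in\F_p[T]$ with $c_lNP/\pi_l\equiv z_l\pmod{\pi_l}$. By the Chinese remainder theorem and Dirichlet's theorem, there is a prime $Q$ with
\[
Q\equiv1+c_l\pi_l^N\pmod{\pi_l^{N+1}}\qquad\text{for all }l.
\]
Then $Q\nmid P$, and $Q'/Q\equiv Nc_l\pi_l^{N-1}\pi_l'\pmod{\pi_l^N}$. Consequently $h_lQ'/Q-z_l\pi_l'/\pi_l$ is regular at the roots of $\pi_l$, and $\iota_{\pi_l}(h_lQ'/Q)=z_l$.

Put $u_i=z_iQ'/Q$. Then \eqref{eq:sys1} holds, and $X_{\pi_l}=Y_l$ for every $l$. Also $X_\pi=0$ for all $\pi\nmid PQ$. By (c), $X_Q=-Y\in\mathcal Z$. So \eqref{eq:local} holds, and the additive system is solvable.
\end{proof}

\section{Black-Box Identity Testing}\label{sec:hit}

In this section $\K$ has characteristic zero. We write $\tp(h)$ for the homogeneous component of highest degree of a nonzero polynomial $h$.

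\subsection{The top component is sparse}

\begin{lemma}\label{lem:top}
If $h=\sum_{j=1}^kf_j(\bx+\ba_j)\neq0$ and $\spr(f_j)\le s$ for all $j$, then $\spr(\tp(h))\le k((n+1)s)^{2^{k-1}}$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=1$ we have $\tp(h)=\tp(f_1)$. Let $k\ge2$, and put $A=\Mon(f_k)$ and $B=\Mon(\tp(h))\setminus A$. We may assume that $A$ and $B$ are nonempty.

For $\bmu\in B$, the closed set $\Gamma(A\cup\{\bmu\})$ consists of $\Gamma(A)$ and one more vector. That vector is nonzero, so it lies in $\Gamma(A)+\be_i$ for some unit vector $\be_i$. Hence $\Gamma^+=\bigcup_{\bmu\in B}\Gamma(A\cup\{\bmu\})$ is closed and has at most $(n+1)s$ elements.

By Lemma~\ref{lem:closed}, for each $\bmu\in B$ some function of the form $\psi(\bgamma)=\sum_{\bv\in\Gamma^+}r_{\bv}\binom{\bgamma}{\bv}$ vanishes on $A$ but not at $\bmu$. Since $\K$ is infinite, one such $\psi$ vanishes on $A$ and nowhere on $B$. Let $\Psi=\sum_{\bv}r_{\bv}E_{\ba_k,\bv}$ be the corresponding operator.

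By~\eqref{eq:drop}, $\Psi\bx^{\bmu}$ equals $\psi(\bmu)\bx^{\bmu}$ plus terms of lower degree. Therefore $\Psi h\ne0$ and $\Mon(\tp(\Psi h))=B$. By~\eqref{eq:diag}, $\Psi$ annihilates $f_k(\bx+\ba_k)$. For $j<k$ it sends $f_j(\bx+\ba_j)$ to $\tilde f_j(\bx+\ba_j)$, where $\tilde f_j=\sum_{\bv}r_{\bv}E_{\ba_k-\ba_j,\bv}f_j$. By~\eqref{eq:drop}, $\tilde f_j$ has at most $s|\Gamma^+|\le(n+1)s^2$ terms. The induction hypothesis gives $|B|\le(k-1)((n+1)s)^{2^{k-1}}$. Adding $|A|\le s$ completes the proof.
\end{proof}

\subsection{Integer points on a line}

\begin{lemma}\label{lem:uni}
Let $\varphi\in\K[\lambda]$ be a nonzero linear combination of polynomials $\varphi_1,\ldots,\varphi_r$ whose roots all lie in one set of $m\ge1$ points. Then $\varphi(\lambda)\ne0$ for some integer $0\le\lambda<8mr^4$.
\end{lemma}

\begin{proof}
We may assume that the $\varphi_i$ are linearly independent. Let $W_j\neq0$ be the Wronskian of $\varphi_1,\ldots,\varphi_j$, and let $W_0=1$. Let $Q$ be the monic polynomial of degree $m$ that vanishes at the given points. By induction, the $e$th derivative of $\varphi_i$ is $\varphi_iQ^{-e}$ times a polynomial of degree at most $em$. So $W_j$ is $\varphi_1\cdots\varphi_jQ^{-\binom j2}$ times a polynomial of degree at most $m\binom j2$. The set $Z$ of roots of $W_1\cdots W_r$ therefore has at most $m\bigl(1+\binom{r+1}{3}\bigr)\le mr^3$ elements.

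Put $w_j=W_j/W_{j-1}$, and define differential operators by $L_0=1$ and $L_j=(\frac{d}{d\lambda}-w_j'/w_j)L_{j-1}$. Then $L_j$ is monic of order $j$ and annihilates $\varphi_1,\ldots,\varphi_j$. Indeed, assume this for $j-1$. Row operations replace the last row of the matrix of $W_j$ by $(0,\ldots,0,L_{j-1}\varphi_j)$. Thus $L_{j-1}\varphi_j=w_j$, and $L_j\varphi_j=0$. In particular, $L_r\varphi=0$.

Choose a prime number $\ell$ with $2mr^3<\ell<4mr^3$. The finitely many coefficients and roots involved generate a field that embeds in $\mathbb C_\ell$. Let $|\cdot|$ be the $\ell$-adic absolute value and $\mathcal O$ its valuation ring. Each point of $Z$ is at distance less than $1$ from at most one of $0,\ldots,\ell-1$. So some $\lambda_0$ among these integers satisfies $|\lambda_0-\alpha|\ge1$ for all $\alpha\in Z$.

Put $z=\lambda-\lambda_0$. Each $w_j'/w_j$ is an integer combination of the functions $1/(z+\lambda_0-\alpha)$ with $\alpha\in Z$, so it lies in $\mathcal O[[z]]$. Hence $L_r$ has coefficients in $\mathcal O[[z]]$. Differentiating $L_r\varphi=0$ repeatedly shows that every derivative of $\varphi$ is an $\mathcal O[[z]]$-combination of $\varphi,\ldots,\varphi^{(r-1)}$. Write $\varphi=\sum_eb_ez^e$ and $\mu=\max_{e<r}|b_e|$. Evaluating at $z=0$ gives $|e!\,b_e|\le\mu$ for all $e$. In particular $\mu>0$. Since $\ell\ge3$, we also get $|b_e|\le\mu\,\ell^{e/(\ell-1)}\le\mu\,\ell^{e/2}$.

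The coefficient of $y^e$ in $\varphi(\lambda_0+\ell y)$ thus has absolute value at most $\mu\ell^{-e/2}$. For some $e<r$ it has absolute value at least $\mu\ell^{-(r-1)}$. So the maximum is attained only at indices $e\le2r-2$. By Strassmann's theorem, the number of roots in $\mathcal O$ is at most the last index at which the maximum is attained. Hence one of $y=0,\ldots,2r-2$ is not a root. For this $y$ we have $\lambda_0+\ell y<2r\ell<8mr^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By Lemma~\ref{lem:top}, $\tp(h)$ has at most $S$ terms. Its monomials take distinct values at $(q_1,\ldots,q_n)$. By the Vandermonde argument of~\cite{BT88}, $\tp(h)$ is therefore nonzero at $\bu=(q_1^e,\ldots,q_n^e)$ for some $e<S$.

Then $h(\lambda\bu)$ is a nonzero polynomial in $\lambda$. It is a linear combination of at most $ks$ products $\prod_i(\lambda u_i+a_{ji})^{\gamma_i}$. Their roots lie among the at most $kn$ points $-a_{ji}/u_i$. Lemma~\ref{lem:uni} gives an integer $\lambda<8(kn)(ks)^4$ with $h(\lambda\bu)\neq0$.
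\end{proof}

\section{Conclusion and Open Problems}

Sparse SET needs no hypothesis on the characteristic over finite fields or, in the arithmetic model, over algebraically closed fields. Over an arbitrary field it is equivalent to solving additive systems, and over $\F_p(T)$ that task is NP-hard.

Some questions remain. We have not determined the exact complexity over $\F_p(T)$, and we do not claim membership in $\mathsf{NP}$. Over infinite fields of positive characteristic, Theorem~\ref{thm:main}(i) counts arithmetic operations only, and repeated Frobenius powers can produce coefficients of exponential size. Theorem~\ref{thm:hit} bounds the number and size of the queries, while the oracle's answers may be exponentially long. We do not know a hitting set of size $\poly(n,s,\log d)$ over finite fields, even allowing extensions of polynomial degree, or one of size polynomial in $k$ in characteristic zero.

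\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Introduce $n(D+1)$ unknowns $b_{ij}$ standing for $z_i^{p^j}$, together with the equations $b_{i,j+1}=b_{ij}^p$. The system takes the form
\[
A\bb^{(p)}+B\bb=\mathbf r,
\]
where $A,B$ are matrices and $\bb^{(p)}$ is the coordinatewise $p$th power.

While the rows of $A$ are linearly dependent, use row operations to turn one equation into a linear one. Delete it if it is trivial, and stop if it is contradictory. Otherwise solve it for one unknown, delete it, and substitute into the other equations. The form of the system is preserved, since $(c_0+\sum c_jb_j)^p=c_0^p+\sum c_j^pb_j^p$. Each round removes an equation, and each $p$th power costs $O(\log p)$ multiplications.

If no contradiction occurs, then after row operations and renumbering we reach a system
\begin{equation}\label{eq:reduced}
b_i^p=\sum_{j>\rho}c_{ij}b_j^p+\ell_i(\bb)\qquad(1\le i\le\rho),
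\end{equation}
where the $\ell_i$ are affine and $\rho\le n(D+1)$. Each original unknown $z_i$ is now a known affine function of the remaining unknowns.

In the graded lexicographic order, the leading monomials of~\eqref{eq:reduced} are $b_1^p,\ldots,b_\rho^p$. They are pairwise coprime, so the equations form a Gr\"obner basis. The quotient ring $\mathcal A$ is therefore free of rank $p^\rho$ over the domain $\K[b_j:j>\rho]$. In particular $\mathcal A\ne0$, so the system is solvable over $\Kb$.

By the Nullstellensatz, $z_i$ vanishes on all solutions if and only if it is nilpotent in $\mathcal A$. Multiplication by $z_i$ is a $p^\rho\times p^\rho$ matrix over a domain, so this happens if and only if $z_i^{p^\rho}=0$ in $\mathcal A$. To test this, consider the monomials
\[
1,\qquad b_j\ \ (j\le\rho),\qquad b_j^{p^e}\ \ (j>\rho,\ e\ge0).
\]
They are linearly independent in $\mathcal A$. The $p$th power of a linear combination of them becomes such a combination again after one substitution of~\eqref{eq:reduced}. Repeating this $\rho$ times computes the normal form of $z_i^{p^\rho}$ in polynomially many operations.
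\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
Bring the output of Algorithm~\ref{alg} into the form~\eqref{eq:reduced}. By the degree bound in Proposition~\ref{prop:correct}, $\rho=O(n\log(2dst))$. Setting $b_j=0$ for $j>\rho$ leaves a system $\bb^{(p)}=B\bb+\mathbf r$ over $\F_q$ in $\rho$ unknowns. Consider the $\F_p$-vector space
\[
V=\{(\bb,c)\in\Kb^{\rho}\times\F_p:\ \bb^{(p)}=B\bb+c\,\mathbf r\}.
\]
By the preceding proof, each value of $c$ occurs at least once and at most $p^\rho$ times. So $\dim V\le\rho+1$.

The coordinatewise $q$th power $F$ acts linearly on $V$ and preserves $c$. In the Fitting decomposition $V=\ker(F-1)^{\rho+1}\oplus\operatorname{im}(F-1)^{\rho+1}$, the coordinate $c$ vanishes on the second summand. The first summand therefore contains a point $(\bb,1)$. Let $e$ be the least power of $p$ that exceeds $\rho$, so that $e\le p(\rho+1)$. Then $F^e-1=(F-1)^e$ annihilates this point, which means $\bb\in\F_{q^e}^{\rho}$. This gives a shift over $\F_{q^e}$.

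To find one, construct $\F_{q^e}$ deterministically in time $\poly(e,\log q,p)$~\cite{Sho90} and apply Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cartier}]
The definition of $\mathcal C$ extends to $\overline{\F}_p(T)$ and gives $\mathcal C(v^pu)=v\,\mathcal C(u)$. For $0\le j<p$, the value $\mathcal C((T-\alpha)^j)$ is $1$ if $j=p-1$ and $0$ otherwise. Hence, for all integers $e$ and all $c,\alpha\in\overline{\F}_p$,
\[
\mathcal C\bigl(c\,(T-\alpha)^{e-1}\bigr)=
\begin{cases}c^{1/p}(T-\alpha)^{e/p-1}&\text{if }p\mid e,\\0&\text{otherwise.}\end{cases}
\]
Apply this to the partial fraction expansion of $u$. It gives $\Res_\alpha(\mathcal Cu)=\Res_\alpha(u)^{1/p}$, and so $\iota_\pi(\mathcal Cu)=\iota_\pi(u)$. It also shows that for large $j$,
\begin{equation}\label{eq:simple}
\mathcal C^ju=\sum_\alpha\frac{\rho_\alpha}{T-\alpha},\qquad\text{where }\rho_\alpha\in\F_p(\alpha)\text{ and }\rho_{\alpha^p}=\rho_\alpha^p.
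\end{equation}

(i) If $\mathcal Cu=u$, then $u$ has the form~\eqref{eq:simple} with $\rho_\alpha^{1/p}=\rho_\alpha$. So the residues lie in $\F_p$ and agree at conjugate points, which is the stated form. The converse follows from the formula for $\mathcal C$.

(ii) Necessity follows from $\iota_\pi(\mathcal Cv)=\iota_\pi(v)$. For sufficiency, note that $u-\mathcal C^ju\in(1-\mathcal C)\K$. We may therefore assume that $u$ has the form~\eqref{eq:simple}. By hypothesis, each $\rho_\alpha$ has trace zero from $\F_p(\alpha)$ to $\F_p$. The additive form of Hilbert's Theorem~90 gives $\theta_\alpha\in\F_p(\alpha)$ with $\rho_\alpha=\theta_\alpha-\theta_\alpha^{1/p}$. Choose $\theta_\alpha$ for one pole in each conjugacy class, and extend by $\theta_{\alpha^p}=\theta_\alpha^p$. Then $v=\sum_\alpha\theta_\alpha/(T-\alpha)$ lies in $\K$, and $u=v-\mathcal Cv$.

(iii) The sum of all residues of $u$ is the coefficient of $T^{-1}$ in its expansion at infinity, which is zero.
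\end{proof}

\end{document}
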